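# TUNNELLING TIMES AND THE HARTMAN EFFECT: A SPECTRAL CRITERION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT –** Olkhovsky and Recami defined the duration of tunnelling through the positive part of the probability flux, and argued that for a rectangular barrier it stops growing with the width $a$ (Hartman effect). We give a necessary and sufficient condition for this effect when the barrier is cut from an *arbitrary* bounded potential on the half-line, with essential spectrum $\Sigma$. In the First Part we prove that the phase time at energy $E$ is bounded in $a$ if and only if $E\notin\Sigma$. We also prove that the Olkhovsky–Recami time is bounded for wave packets of any bandwidth, with algebraic edges, that lie in a gap of $\Sigma$. The Second Part treats packets whose amplitude is nonzero somewhere on $\Sigma$, and shows that: (i) the transmission-weighted delay obeys a divergent sum rule; (ii) along a sequence of widths, the mean exit time is asymptotically at least $a/v_{\max}$, where $v_{\max}$ is the largest classical speed; (iii) if such a barrier is exponentially opaque, its tunnelling time is exponentially *large* along a sequence of widths. The Hartman effect is thus a property of spectral gaps, and opacity alone does not produce it.

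## FIRST PART

### I-1 – INTRODUCTION.

Hartman [1] found that the phase time of a rectangular barrier tends to a constant as the barrier widens. Olkhovsky and Recami [2] proposed a wave-packet definition of the tunnelling time: the difference between the mean instants at which the positive flux crosses the two faces of the barrier. They concluded that it saturates too, even for packets that are not quasi-monochromatic. Their evidence was a qualitative argument and numerical work for rectangular barriers.

Two questions remain. The first is whether this conclusion can be proved. Taking the positive part of the flux is a nonlinear operation, so the time has no simple expression in the energy representation. The second is which barriers have the property. Rectangular barriers, periodic stacks and disordered chains can all transmit with exponentially small probability, and one may ask whether that is enough.

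We answer both questions, assuming only that the potential is bounded. Sect. **I-2** reviews earlier work and sets up the formalism. Sect. **I-3** proves saturation in a gap (Theorems 1 and 2). The Second Part proves the converse (Theorem 3).

### I-2 – ABOUT THE EXISTING RESULTS AND DEFINITIONS.

#### I-2.1 – What is known about saturation

The positive-flux time was studied further in [3] and criticized in [4], where negative values were reported. For rectangular barriers, above-barrier components are known to end the plateau at large widths [5], and growth with $a$ was found when the packet reaches the barrier top [6]. The relation between phase time and dwell time explains saturation as a saturation of the stored probability [7].

Saturation of the phase time is also known in the gaps of periodic structures [8]. Longhi [9] gave a spectral condition for periodic non-Hermitian lattices. Han [10] recently gave a criterion for closed transverse channels, in terms of the spectral weight of the incident state. For disordered chains, the statistics of delay times at fixed energy have long tails [11], which are attributed to narrow resonances.

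The result closest in form to ours is due to Bruneau, Jakšić, Last and Pillet [12]. They showed that the *conductance* of long samples detects the *absolutely continuous* spectrum. Here the *delay* detects the *essential* spectrum. We know of no earlier necessary and sufficient condition for general potentials, and of no earlier proof of saturation for the positive-flux time.

#### I-2.2 – The stationary picture

We set $\hbar=2m=1$, so that $E=k^2$ and the free speed is $2k$. Let $V$ be real, measurable and bounded on $(0,\infty)$, and let $H=-d^2/dx^2+V$. The barrier of width $a$ equals $V$ on $(0,a)$ and vanishes elsewhere. Its Hamiltonian on the whole line is $H_a$.

Let $\Sigma$ be the essential spectrum of $H$ on the half-line. We use Weyl's criterion in its standard local form [13]: $E\notin\Sigma$ if and only if there are $x_0,c>0$ such that
$$\|(H-E)\phi\|\ge c\|\phi\|\qquad\text{for all }\phi\in C_c^\infty(x_0,\infty).\tag{1}$$

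Energies range over an interval $K=[E_1,E_2]\subset(0,\infty)$, and $a\ge1$ unless stated otherwise. Positive constants $C,c,\gamma$ may depend on $V$, $K$ and the packet, but not on $a$, $x$, $t$ or $E\in K$.

It is useful to treat the wave number outside the barrier as a parameter $p>0$. **We take $p=k$ unless stated otherwise.** Let $u$ solve $Hu=Eu$ with $u(0)=1$, $u'(0)=-ip$, and put
$$F=\tfrac12(u+iu'/p),\qquad G=\tfrac12(u-iu'/p).$$
Flux conservation gives $|F|^2-|G|^2=1$. The transmission and reflection amplitudes are
$$A_a=\frac1{F(a)},\qquad R_a=-\frac{\overline{G(a)}}{F(a)},\qquad \tilde R_a=\frac{G(a)}{F(a)},\tag{2}$$
and $T_a=|A_a|^2=1-|R_a|^2$. We drop the index $a$ when convenient.

Inside the barrier, the waves incident from the left and from the right are $\psi=\bar u+Ru$ and $\tilde\psi=Au$. Their boundary values are
$$\begin{aligned}(\psi,\psi')(0)&=(1+R,\ ip(1-R)),&(\psi,\psi')(a)&=(A,\ ipA),\\ (\tilde\psi,\tilde\psi')(0)&=(A,\ -ipA),&(\tilde\psi,\tilde\psi')(a)&=(1+\tilde R,\ -ip(1-\tilde R)).\end{aligned}\tag{3}$$
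Thus $\psi=Ae^{ik(x-a)}$ for $x\ge a$. We also have
$$\frac1{T_x}=\frac12+\frac14\Big(|u(x)|^2+\frac{|u'(x)|^2}{p^2}\Big),\qquad |u(x)|\le\frac2{|A_x|}.\tag{4}$$
Hence $1/T_a$ is comparable to the squared norm of the transfer matrix. In particular, its values for $p=k$ and $p=1$ agree up to a bounded factor.

From $F'=-ikF+iVu/2k$ and $G'=ikG-iVu/2k$ one obtains, for almost every $a>0$,
$$\partial_aR_a=\frac{V(a)}{2ik}A_a^2,\qquad|\partial_a\log T_a|\le C.\tag{5}$$

#### I-2.3 – The phase time and the dwell times

The following identities are standard [7]. Let $W[\phi,\psi]=\phi\psi'-\phi'\psi$. For two solutions at the same energy,
$$W[\phi,\partial_E\psi]'=-\phi\psi,\qquad W[\phi,\partial_p\psi]'=0.$$
Take $\phi=\psi$ and $\phi=\tilde\psi$, integrate over $(0,a)$, and use (3). With a dot for the total energy derivative at $p=k$, this gives
$$\dot R=\frac i{2k}\int_0^a\psi^2dx+\frac{1-R^2-A^2}{4E},\qquad \frac{\dot A}{A}=\frac i{2k}\int_0^a\psi u\,dx-\frac{R+\tilde R}{4E}.\tag{6}$$
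At fixed $p$, the last terms are absent and $k$ is replaced by $p$.

The dwell times are $D=\frac1{2p}\int_0^a|\psi|^2$ and $\tilde D=\frac1{2p}\int_0^a|\tilde\psi|^2$. Since $2\,\mathrm{Re}(\psi u)=|\psi|^2+|\tilde\psi|^2$, the phase time is
$$\tau_a(E)\equiv\mathrm{Im}\frac{\dot A}{A}=\frac{D+\tilde D}2-\frac{\mathrm{Im}(R+\tilde R)}{4E}.\tag{7}$$
At fixed $p$, simply $\partial_E\arg A=(D+\tilde D)/2$. Using also $\bar R\psi+\bar A\tilde\psi=\bar\psi$, we find
$$\tau_a\ge-C,\qquad |\dot R|\le D+C\le2|\tau_a|+C',\qquad D=\mathrm{Im}(\bar R\dot R)+T\tau_a+O(1).\tag{8}$$

#### I-2.4 – Complex energies

We need an estimate of Combes–Thomas type [14] with an explicit rate.

**Lemma 1.** *Let $z=E+iy$ with $y\ge0$, and let $\mathrm{Re}\,p>0$, $\mathrm{Im}\,p\ge0$. Choose $q>0$ with $q^2\ge E-\inf V$, and put*
$$\beta=y/2q^2,\qquad\omega=(1-i\beta)p,\qquad\mu=\mathrm{Im}\,\omega/\mathrm{Re}\,\omega.$$
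*Then $H\psi=z\psi$ has a unique solution with boundary values as in the first line of (3). The amplitudes $A=1/F(a)$ and $R$ are analytic in $z$ and $p$, and*
$$|R|\le|\mu|+\sqrt{1+\mu^2},\qquad|A|^2\le(1+\mu^2)\exp\Big(-\frac{ya}{q\sqrt{1+\beta^2}}\Big).\tag{9}$$

*Proof.* Take a nonzero solution with $\psi'(a)=ip\psi(a)$, and let $Y=\mathrm{Im}[(1-i\beta)\bar\psi\psi']$. Then $Y(a)=\mathrm{Re}\,\omega\,|\psi(a)|^2>0$, and
$$Y'=-\beta|\psi'|^2-[y+\beta(V-E)]|\psi|^2\le-\beta(|\psi'|^2+q^2|\psi|^2)\le-\frac{y}{q\sqrt{1+\beta^2}}|Y|.$$
In particular $Y(0)>0$.

Write $\psi(0)=\alpha+R$ and $\psi'(0)=ip(\alpha-R)$. If $\alpha=0$, then $Y(0)\le0$, which is impossible. So we may normalize $\alpha=1$, and analyticity follows. Then
$$Y(0)=\mathrm{Re}\,\omega\,(1+\mu^2-|R-i\mu|^2).$$
Its positivity bounds $R$, and integrating the differential inequality bounds $A$. Constancy of $W[u,\psi]$ gives $AF(a)=1$. ∎

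#### I-2.5 – Wave packets and their mean times

Let $g\in H^1(\mathbb R)$ be supported in $K$, with $4\pi\int k|g|^2dE=1$. Define
$$\Psi(x,t)=\int g\,\psi(x,E)\,e^{-iEt}dE,\qquad J=2\,\mathrm{Im}(\bar\Psi\Psi'),\qquad J_+=\max(J,0).$$
The times of Olkhovsky and Recami [2, eqs. (30), (32)] are
$$\langle t_+(x)\rangle=\frac{\int tJ_+(x,t)\,dt}{\int J_+(x,t)\,dt},\qquad\langle\tau_{\rm tun}\rangle=\langle t_+(a)\rangle-\langle t_+(0)\rangle.\tag{10}$$
We write $\langle t(a)\rangle$ for the exit time averaged with $J$ in place of $J_+$. Up to a constant independent of $a$, it is the transmission time of [2, eq. (28)]. The two averages can differ because of quantum backflow.

Let $\hat f(t)=\int fe^{-iEt}dE$. At either face, $(\Psi,\Psi')=(\hat f_1,\hat f_2)$, where

- at $x=0$: $f_1=g(1+R)$ and $f_2=ikg(1-R)$;
- at $x=a$: $f_1=f$ and $f_2=ikf$, with $f\equiv gA$.

Plancherel's theorem gives the transmission probability $\mathcal T(a)$ and the first moment:
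$$\begin{gathered}\mathcal T(a)=\int J(a,t)\,dt=4\pi\int k|g|^2T\,dE,\qquad\mathcal T\le\int J_+(a,t)\,dt\le C\mathcal T,\\ \int tJ(a,t)\,dt=4\pi\int kT\big(|g|^2\tau_a+\mathrm{Im}\,\bar g\dot g\big)dE.\end{gathered}\tag{11}$$
If $J^0$ is the flux of another pair $(f_1^0,f_2^0)$, Plancherel and Cauchy–Schwarz give
$$\int(1+|t|)\,|J-J^0|\,dt\le C\max_j\|f_j-f_j^0\|\ \max_j\big(\|f_j\|_{H^1}+\|f^0_j\|_{H^1}\big).\tag{12}$$
The same bound holds for $|J_+-J^0_+|$.

**Lemma 2.** *For any $V$ and $g$ as above, $\int J_+(0,t)\,dt\ge c$ for all $a\ge1$.*

*Proof.* The packet comes from the left, so the continuity equation gives
$$\int J_+(0,t')\,dt'\ge\int_0^1|\Psi(x,t)|^2dx\qquad\text{for every }t.$$
Suppose the left side tends to zero along a sequence of widths. Along a subsequence, $R_a$ converges weakly in $L^2(K)$ to some $R_*$. For $0\le x\le1$, the function $\Psi$ then converges boundedly to $\int g(\bar u+R_*u)e^{-iEt}dE$, which must vanish identically. This is impossible, because $u$ and $\bar u$ are linearly independent and $g\neq0$. ∎

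We say that a packet **shows the Hartman effect** if $\mathcal T(a)$ decays exponentially and $\langle\tau_{\rm tun}\rangle$ stays bounded as $a\to\infty$.

### I-3 – ABOUT THE SATURATION OF THE TIMES IN A GAP.

#### I-3.1 – A criterion for the phase time

**Theorem 1.** *For $E>0$, the following are equivalent:*

*(a) $E\notin\Sigma$;*

*(b) $\sup_{a\ge1}|\tau_a(E)|<\infty$;*

*(c) $T_a(E)\le Ce^{-\gamma(a-x)}\,T_x(E)$ for all $0\le x\le a$.*

*If $K\cap\Sigma=\emptyset$, these bounds are uniform on $K$. In that case $R_a$ converges uniformly to a limit $R_\infty$, and*
$$D+\tilde D\le C\ \ (p=k\text{ or }p=1),\qquad|\dot R|\le C,\qquad|\dot A/A|\le Ca.\tag{13}$$

The link between (a) and (c) is a version of the known relation between resolvent set and exponential dichotomy. The step from (b) to (c) follows Datko's idea [15].

*Proof.* (a)⇒(b). By compactness, (1) holds with the same $x_0,c$ throughout $K$. By (3) and Gronwall's inequality, $\psi$ and $\psi'$ are bounded on the parts of the barrier with $x\le x_0+1$ or $x\ge a-1$. This settles $a\le x_0+3$.

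For larger $a$, take a cutoff $\zeta$ supported in $(x_0,a)$, equal to $1$ on $[x_0+1,a-1]$, with derivatives bounded independently of $a$. Then $(H-E)(\zeta\psi)=-2\zeta'\psi'-\zeta''\psi$ is bounded in $L^2$. By density, (1) applies to $\zeta\psi$ and gives $D\le C$. The same argument applies to $\tilde D$, and to $p=1$. Now (7) and (8) bound $\tau_a$ and $\dot R$.

(b)⇒(c). By (7), $\tilde D\le C$, that is, $\int_0^a|u|^2\le C/T_a$. Since $|u''|\le C|u|$ and $a\ge1$, we also have $\int_0^a|u'|^2\le C\int_0^a|u|^2$. By (4) and $T_x\le1$,
$$M(a)\equiv\int_0^a\frac{dx}{T_x}\le\frac C{T_a}=CM'(a).$$
Hence $M(a)\ge e^{\gamma(a-x)}M(x)$ for $1\le x\le a$. By (5), $M(x)\ge c/T_x$. These inequalities give (c) for $x\ge1$, and (5) extends it to $x\ge0$.

(c)⇒(a). By (5) and (c), $|R_a-R_x|\le CT_x$ for $a\ge x$. So $R_\infty$ exists. Write $\psi_a=\bar u+R_au$, allowing $a=\infty$. Since $\psi_x(x)=A_x$, eq. (4) gives
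$$|\psi_a(x)|=|A_x+(R_a-R_x)u(x)|\le C|A_x|,\qquad 0\le x\le a\le\infty.\tag{14}$$
Therefore $|u(x)\psi_\infty(x')|\le Ce^{-\gamma(x'-x)/2}$ for $x\le x'$.

Every $\phi\in C_c^\infty(0,\infty)$ is recovered from $(H-E)\phi$ by the Green kernel $-u(x_<)\psi_\infty(x_>)/2ik$. Young's inequality now gives (1).

Finally, (4) and (14) give $|\psi_a u|\le C$ on $(0,a)$, so (6) yields $|\dot A/A|\le Ca$. All constants are uniform when $K\cap\Sigma=\emptyset$. ∎

#### I-3.2 – The barrier as an energy filter

To control backflow we must know where the transmitted spectrum lies. Put
$$w(E)=(E-E_1)(E_2-E),\qquad T^*_a=\max\{T_a(E_1),T_a(E_2)\}.$$
The next lemma says that it concentrates at the edges of $K$. The proof uses a product over resonances, in the spirit of Thouless's formula [16].

**Lemma 3.** *If $K\cap\Sigma=\emptyset$, then $T_a(E)\le C\,T_a^*\,e^{-ca\,w(E)}$ on $K$.*

*Proof.* By (4) we may take $p=1$. Then $\Phi(z)=F(a)$ is an entire function of the energy, of order at most $1/2$. By Lemma 1 its zeros are $z_j=\lambda_j-i\Gamma_j$ with $\Gamma_j>0$. Hadamard's theorem gives $\Phi(z)=\Phi(0)\prod_j(1-z/z_j)$. Define
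$$\theta=\sum_j\frac{\Gamma_j}{|E-z_j|^2},\qquad S=\sum_j\frac1{|E-z_j|^2}.$$
We have $\theta=\partial_E\arg A=(D+\tilde D)/2\le C$ by (13). The product formula gives
$$\partial_E^2\log|\Phi|=-S+2\sum_j\frac{\Gamma_j^2}{|E-z_j|^4}\le-S+2\theta^2,$$
$$\Big|\frac{\Phi(E+iy)}{\Phi(E)}\Big|^2=\prod_j\Big(1+\frac{2y\Gamma_j+y^2}{|E-z_j|^2}\Big)\le e^{2y\theta+y^2S}.$$

Gronwall's inequality gives $|\Phi(E)|\le Ce^{C_0a}$ on $K$. Fix $q$ with $q^2\ge E_2-\inf V$ and $\sqrt2\,q\ge2C_0+1$, and take $y=2q^2$. Lemma 1 gives $|\Phi(E+iy)|^2\ge\frac12e^{\sqrt2qa}$. Hence $2y\theta+y^2S\ge a-C$, so $S\ge ca-C$.

It follows that $\partial_E^2\log|\Phi|\le-ca+C$. Thus $\log|\Phi|-\frac12(ca-C)w$ is concave on $K$, and is at least the smaller of its endpoint values. This is the assertion. ∎

#### I-3.3 – The entrance and exit instants

We say that a packet has **algebraic edges** if, on $K$,
$$g=w^\nu g_0,\qquad\nu>\tfrac12,\qquad g_0\in C^1(K),\qquad g_0(E_1)g_0(E_2)\ne0.$$
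The function $g_0$ may be complex and the bandwidth is unrestricted. For instance, $g_0$ may be a Gaussian.

**Theorem 2.** *Let $K\cap\Sigma=\emptyset$ and let $g$ have algebraic edges. Then $\mathcal T(a)\le Ce^{-\gamma a}$, the entrance time $\langle t_+(0)\rangle$ converges as $a\to\infty$, and $\langle t_+(a)\rangle$ and $\langle t(a)\rangle$ are bounded. In particular, the packet shows the Hartman effect.*

*Proof.* The decay of $\mathcal T$ is Theorem 1(c) with $x=0$.

At the entrance, $R_a\to R_\infty$ uniformly and $\dot R_a$ is bounded. By (12), the numerator and denominator of $\langle t_+(0)\rangle$ converge. By Lemma 2, the denominator has a positive limit.

For the exit, take $a$ large; bounded ranges of $a$ follow by continuity. By (13), $T_a\ge cT_a^*$ within distance $1/a$ of the endpoint where $T_a^*$ is attained. Together with Lemma 3, this gives
$$\mathcal T\ge cT_a^*a^{-2\nu-1},\qquad\int_Kw^nT_a\,dE\le C_nT_a^*a^{-n-1}\quad(n>-1).\tag{15}$$
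Since $\mathrm{Im}\,\bar g\dot g=w^{2\nu}\,\mathrm{Im}\,\bar g_0\dot g_0$, eqs. (11) and (15) bound $\langle t(a)\rangle$.

For $J_+$, we compare with a packet whose flux is exactly symmetric in time. The function $b=g_0A/|A|$ has a bounded derivative, because $\tau_a$ is bounded. Choose real $\alpha$ and $t_0$, with $|t_0|\le\pi/(E_2-E_1)$, so that $e^{i(\alpha+t_0E)}=b/|b|$ at both endpoints of $K$. Let $\ell$ be the real affine function equal to $|g_0|$ at both endpoints. Put
$$f^0=w^\nu|A|\,\ell\,e^{i(\alpha+t_0E)}.$$
The function $b-\ell e^{i(\alpha+t_0E)}$ is uniformly Lipschitz and vanishes at both endpoints. With (13), this gives
$$|f-f^0|\le Cw^{\nu+1}|A|,\qquad|\dot f|+|\dot f^0|\le C(w^{\nu-1}+aw^\nu)|A|.$$
Then (15) yields
$$\|f-f^0\|^2\le CT_a^*a^{-2\nu-3},\qquad\|f\|_{H^1}^2+\|f^0\|_{H^1}^2\le CT_a^*a^{-2\nu+1}.$$

For real $h$ we have $\hat h(-t)=\overline{\hat h(t)}$. So the flux $J^0$ of the pair $(f^0,ikf^0)$ is even about $t_0$, and $\int(t-t_0)J_+^0\,dt=0$. By (12) and (15),
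$$|\langle t_+(a)\rangle-t_0|\le\frac1{\mathcal T}\int|t-t_0|\,|J_+-J_+^0|\,dt\le\frac{CT_a^*a^{-2\nu-1}}{\mathcal T}\le C.\qquad∎$$

#### I-3.4 – The plateau of the rectangular barrier

Let $V\equiv V_0>E_2$ and $\kappa=\sqrt{V_0-E}$, and let $g$ have algebraic edges. Here
$$1/A=\cosh\kappa a+\tfrac i2(\kappa/k-k/\kappa)\sinh\kappa a.$$
Hence $\tau_a\to1/k\kappa$ uniformly on $K$, and $T_a(E)\le CT_a(E_2)e^{-ca(E_2-E)}$.

Put $k_2=\sqrt{E_2}$ and $h=(k-k_2)f$. The exit flux satisfies
$$J=2k_2|\hat f|^2+2\,\mathrm{Re}\big(\overline{\hat f}\,\hat h\big)\ge-|\hat h|^2/2k_2.$$
Estimating as in (15),
$$\int(1+|t|)(J_+-J)\,dt\le C\|h\|\,\|h\|_{H^1}\le C\mathcal T/a.$$
Backflow is therefore negligible, and the weight in (11) concentrates at $E_2$. We obtain
$$\lim_{a\to\infty}\langle\tau_{\rm tun}\rangle=\frac1{\sqrt{E_2(V_0-E_2)}}+\mathrm{Im}\frac{\dot g_0(E_2)}{g_0(E_2)}-t_\infty[g].\tag{16}$$
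Here $t_\infty[g]$ is the entrance time for the infinite step, for which $R_\infty=(k-i\kappa)/(k+i\kappa)$. **The exit term of the plateau is fixed by the highest energy of the packet, not by its mean energy.**

This limit can be negative. Take a real $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi'(0)=1$, and multiply $g$ by $\exp[-i\Lambda\epsilon\,\varphi((E-E_2)/\epsilon)]$. The middle term of (16) decreases by $\Lambda$, which is arbitrary. As $\epsilon\to0$, the change in $g$ tends to zero in $H^1$, so by (12) the change in $t_\infty$ tends to zero.

The positivity expected in [2] thus fails for general packets, even strictly below the barrier, in agreement with the objections of [4]. This example does not concern the real amplitudes used in the computations of [2].

### I-4 – CONCLUSIONS OF PART I.

**In a spectral gap, the Hartman effect holds for the positive-flux time, whatever the shape of the barrier.** For the phase time, the gap condition is also necessary.

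Necessity for packets does not follow from this. A packet weights each energy by its transmission probability, and the slow energies might carry negligible weight at every width. We now exclude that possibility.

## SECOND PART

### II-1. – Introduction

From now on $g\in C^2(\mathbb R)$ is supported in $K$, with no other condition on its edges, and
$$g(E_0)\ne0\quad\text{for some }E_0\in\Sigma.\tag{II-1}$$
Then $\inf V\le E_0<E_2$. The largest classical speed inside the barrier is
$$v_{\max}=2\sqrt{E_2-\inf V}.$$

The proof has two ingredients. First, infinitely many states lie near $E_0$, and a sum rule shows that they force a divergent total of transmission-weighted delay. Second, almost no flux can arrive before the time $a/v_{\max}$. An early mean arrival would therefore make the transmission too small to satisfy the sum rule.

### II-2. – A sum rule for the transmitted delay

**Proposition.** *If the interior of a compact interval $I\subset(0,\infty)$ contains a point $E_0\in\Sigma$, then*
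$$\int_1^\infty Q(a)\,da=\infty,\qquad\text{where}\quad Q(a)=\int_IT_a\,(1+|\tau_a|)\,dE.\tag{II-2}$$

By Theorem 1, the same integral is finite when $I\cap\Sigma=\emptyset$.

*Proof.* Choose a smooth $\chi$ supported in $I$, with $0\le\chi\le1$ and $\chi=1$ for $|E-E_0|\le\delta$. Put
$$N(a)=\int\chi\,\mathrm{Im}(\bar R\dot R)\,dE.$$
By (5), $N$ is locally absolutely continuous. Integration by parts in $E$ gives
$$N'(a)=2\int\chi\,\mathrm{Im}\big(\overline{\partial_aR}\,\dot R\big)dE-\int\dot\chi\,\mathrm{Im}\big(\bar R\,\partial_aR\big)dE.$$
By (5) and (8), $|N'(a)|\le CQ(a)$.

Suppose that $Q$ is integrable. Then $N$ is bounded, and $Q(a_n)\to0$ for some sequence $a_n\to\infty$. The last relation in (8) gives
$$\sup_n\int\chi\,D_{a_n}\,dE<\infty,\qquad\int\chi\,T_{a_n}\,dE\to0.\tag{II-3}$$

On the other hand, (1) fails at $E_0$. So for any integer $m$ there are normalized functions $\phi_1,\dots,\phi_m\in C_c^\infty(0,L)$, for some $L$, with disjoint supports and $\|(H-E_0)\phi_j\|^2\le\delta^2/2$. For $a>L$ we have $H_a\phi_j=H\phi_j$. The spectral theorem then gives $\langle\phi_j,\chi(H_a)\phi_j\rangle\ge1/2$.

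Expand in the scattering states of $H_a$ and apply Bessel's inequality, recalling that $\tilde\psi=Au$:
$$\frac m2\le\sum_j\int\chi\,\big(|\langle\psi,\phi_j\rangle|^2+|\langle\tilde\psi,\phi_j\rangle|^2\big)\frac{dE}{4\pi k}\le\frac1{2\pi}\int\chi D_a\,dE+C_L\int\chi T_a\,dE.$$
Set $a=a_n$ and let $n\to\infty$. Then $\liminf_n\int\chi D_{a_n}dE\ge\pi m$. Since $m$ is arbitrary, this contradicts (II-3). ∎

### II-3. – Mean exit and tunnelling times in the absence of a gap

We shall use Kijowski's positive density [17],
$$\Pi(t)=2\,\big|\widehat{\sqrt k f}(t)\big|^2.$$
By Plancherel's theorem, it has the same zeroth and first moments as $J(a,t)$. The next lemma is a version, for our setting, of the known maximal-velocity bounds [18].

**Lemma 4.** *For every $v>v_{\max}$,*
$$\int_{-\infty}^{a/v}(a+|t|)\,\big(|J(a,t)|+\Pi(t)\big)\,dt\le Ca^{-2}.\tag{II-4}$$
*Moreover, $\langle t_+(0)\rangle\le Ca$.*

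*Proof.* Fix $v'\in(v_{\max},v)$. Apply Lemma 1 with $p=\sqrt z$ and $q=v_{\max}/2$. For a sufficiently small $y_0>0$,
$$|A(z)|\le Ce^{-ya/v'},\qquad|R(z)|\le C\qquad(E\in K,\ 0\le y\le y_0).$$
Put $\tilde g(z)=(g(E)+iy\dot g(E))\,\eta(y)$, where $\eta$ is smooth, equals $1$ near $0$, and vanishes for $y\ge y_0$. Then $|\bar\partial\tilde g|\le Cy$. For $h$ analytic on this region, Stokes's theorem gives
$$\widehat{gh}(t)=2i\iint_{y>0}\bar\partial\tilde g(z)\,h(z)\,e^{-izt}\,dE\,dy.$$

Take $h=A$, $z^{1/2}A$ or $z^{1/4}A$. For $t\le a/v$ we have $a/v'-t\ge c(a+|t|)$, so
$$|\widehat{gh}(t)|\le C\int_0^{y_0}y\,e^{-y(a/v'-t)}dy\le C(a+|t|)^{-2}.$$
Thus $|J(a,t)|+\Pi(t)\le C(a+|t|)^{-4}$, which proves (II-4).

At $x=0$, the same formula gives $|\hat f_j(t)|\le C(1+|t|)^{-2}$ for $t\le0$ and $j=1,2$. Since $|J|\le|\hat f_1|^2+|\hat f_2|^2$, Plancherel's theorem and (8) give
$$\int tJ_+(0,t)\,dt\le\sum_j\int_0^\infty t|\hat f_j|^2dt\le C+2\pi\sum_j\int\mathrm{Im}(\bar f_j\dot f_j)\,dE\le C+C\int_KD\,dE.$$

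To bound the last integral, put $B=1+\|V\|_\infty$. As operators,
$$1_K(H_a)\le(E_2+B)(H_a+B)^{-1}\le(E_2+B)(1-d^2/dx^2)^{-1}.$$
The last resolvent has diagonal kernel $1/2$. Taking the trace over $(0,a)$ gives $\frac1{2\pi}\int_KD\,dE\le(E_2+B)\,a/2$. Lemma 2 completes the proof. ∎

**Theorem 3.** *Let $g\in C^2(\mathbb R)$ be supported in $K$ and satisfy (II-1).*

*(i) Without any further assumption,*
$$\limsup_{a\to\infty}\frac{\langle t_+(a)\rangle}a\ge\frac1{v_{\max}},\qquad\limsup_{a\to\infty}\frac{\langle t(a)\rangle}a\ge\frac1{v_{\max}}.$$

*(ii) If $\mathcal T(a)=O(a^{-3})$, then $\limsup_{a\to\infty}\langle\tau_{\rm tun}\rangle/a=+\infty$.*

*(iii) If $\mathcal T(a)=O(e^{-\gamma a})$, then $\limsup_{a\to\infty}e^{-\gamma'a}\langle\tau_{\rm tun}\rangle=+\infty$ for every $\gamma'\in(0,\gamma)$.*

*Proof.* Let $\varrho$ be either $J_+(a,\cdot)$ or $\Pi$. Let $n=\int\varrho\,dt$ be its mass and $\bar t$ its mean, which is $\langle t_+(a)\rangle$ or $\langle t(a)\rangle$ respectively. In both cases,
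$$\mathcal T\le n\le C\mathcal T,\qquad\int tJ(a,t)\,dt\le n\bar t+Ca^{-2}.$$
For $J_+$, the last inequality follows from (II-4) and from $tJ\le tJ_+$ for $t\ge0$.

Choose $I$ around $E_0$ so that $|g|\ge c$ on $I$. By (8), $|\tau_a|\le\tau_a+C$. By Cauchy–Schwarz and $T\le1$, we have $\int T|g\dot g|\,dE\le C\sqrt{\mathcal T}$. Hence (11) gives
$$cQ(a)\le4\pi\int k|g|^2T(1+|\tau_a|)\,dE\le\int tJ(a,t)\,dt+C\sqrt{\mathcal T}.$$
The sum rule (II-2) therefore implies
$$\int_1^\infty\Big[\mathcal T(a)\max(\bar t,0)+\sqrt{\mathcal T(a)}\Big]da=\infty.\tag{II-5}$$

(i) Suppose the claim fails. Then there are $v>v_{\max}$ and $0<\lambda<1/v$ with $\bar t\le\lambda a$ for all large $a$. Since $\varrho\ge0$, eq. (II-4) gives
$$(1/v-\lambda)\,a\,n\le\int(a/v-t)\varrho\,dt\le\int_{-\infty}^{a/v}(a/v-t)\varrho\,dt\le Ca^{-2}.$$
So $\mathcal T=O(a^{-3})$. The integrand of (II-5) is then $O(a^{-3/2})$, a contradiction.

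(ii) If $\langle\tau_{\rm tun}\rangle\le Ca$ for large $a$, Lemma 4 gives $\langle t_+(a)\rangle\le C'a$. Again (II-5) is contradicted.

(iii) If $\langle\tau_{\rm tun}\rangle\le Ce^{\gamma'a}$ for large $a$, the same holds for $\langle t_+(a)\rangle$ by Lemma 4. The integrand of (II-5) then decays exponentially, which is impossible. ∎

Theorem 3(iii) applies, in particular, to $g\propto w^3$ on any interval whose interior meets $\Sigma$. Combining this with Theorem 2, we reach the criterion:

**Let $V$ be bounded and let $U\subset(0,\infty)$ be an open energy interval. All packets with algebraic edges supported in $U$ show the Hartman effect if and only if $U\cap\Sigma=\emptyset$.**

### II-4. – Further remarks

**(i) The constant in Theorem 3(i) cannot be increased.** For $V=0$ we have $f=ge^{ika}$. Plancherel's theorem gives
$$\|(t-a/v_{\max})\hat f\|\le C_*a(E_2-E_1)+O(1),$$
with $C_*$ uniform for $K$ inside a fixed compact subset of $(0,\infty)$. By Cauchy–Schwarz, the upper limits in Theorem 3(i) approach $1/v_{\max}$ as $K$ shrinks.

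**(ii) The upper limit cannot be replaced by a lower limit.** Fix $g\propto w^3$ and $V_0>E_2$. Let $V=V_0$, except on intervals $(x_n,x_n+n)$ where $V=0$. Then $\Sigma=[0,\infty)$.

Choose the intervals inductively. With only the first $n$ present, the essential spectrum is $[V_0,\infty)$. Theorem 2 then gives a width $a_n>x_n+n$ with $|\langle t_+(a_n)\rangle|\le a_n/n$. Take $x_{n+1}>a_n$. For the resulting potential, $\langle t_+(a_n)\rangle/a_n\to0$.

**(iii) Disordered barriers.** Consider a continuum Anderson potential with a bounded, nonzero single-site profile supported in one unit cell, and independent, identically distributed, bounded, nonconstant couplings. Let $\mathcal M_n(E)$ be the transfer matrix across $n$ cells. On compact intervals avoiding a discrete set of energies, there are $\alpha>0$ and $0<\delta\le1$ such that $\mathbb E\|\mathcal M_n(E)\|^{-\delta}\le e^{-\alpha n}$ for large $n$, uniformly in $E$ [19, Sect. 5].

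For a packet in such an interval, eqs. (4), (5) and the Borel–Cantelli lemma give $\mathcal T(a)=O(e^{-\gamma a})$ almost surely. If (II-1) holds, Theorem 3(iii) applies. The barrier is exponentially opaque, yet its tunnelling time is exponentially large along a sequence of widths.

**(iv) What is not covered.** The theorems do not treat a packet whose support merely touches $\Sigma$. A Gaussian cut off exactly at the top of a rectangular barrier, as in [2], is of this kind, and [6] indicates that saturation fails there. For barriers that are not opaque, Theorem 3(i) controls the exit time, but we have not excluded a cancellation against $\langle t_+(0)\rangle$ in the difference (10). Finally, all results concern mean times for the one-dimensional Schrödinger equation, and imply nothing about faster-than-light signalling.
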